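\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\title{A Dichotomy for Bounded-Memory Synthesis}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers

\newcommand{\mem}{\mathrm{mem}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Ag}{\mathsf{Ag}}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $\omega$-regular objective $L$ and every bound $k$, the complexity of finding a winning strategy with $k$ memory states, where the memory reads either states or labels. Let $\mem(L)$ be the least number of memory states that suffices in all games with objective $L$. We show that a strategy of this size can be computed in polynomial time. For every smaller $k$, it is NP-hard to tell games that are won positionally from games that are not won with $k$ states. This lower bound holds for arbitrary objectives. For memory that reads labels, we characterise the sufficient memory structures by three conditions on words, which can be tested in polynomial space for an {\sf LTL} formula. Finally, we consider ${\sf ATL}^*$ with positional strategies. Unless P${}={}$NP, a fragment generated by finitely many stutter-invariant or prefix-independent modalities has tractable model checking exactly when it is a positional fragment. Satisfiability is undecidable already for ${\sf ATL}^+$.
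\end{abstract}

\section{Introduction}

In game-based reactive synthesis a controller is a winning strategy, and its size is the amount of memory it uses. There are two established ways of keeping this size small. One is to restrict the \emph{strategies}: fix a bound $k$ and search among the strategies with $k$ memory states. This idea underlies bounded synthesis \cite{FS13} and the positional and bounded-memory semantics of the alternating-time temporal logic ${\sf ATL}^*$ \cite{AHK02,Sch04,Ves13}. The other is to restrict the \emph{specifications} to those for which little memory is always enough. Newman and Plummer \cite{NP26} take this route in their search for a logic with tractable synthesis. They characterise the positional $\omega$-regular properties, show that these are expressible in {\sf LTL}, and use them to build positional fragments of ${\sf ATL}^*$.

The second route looks needlessly cautious. The memory $\mem(L)$ of an objective $L$ is a worst case over all games, and a particular game may need far less. A Streett objective with $d$ pairs can require $d!$ states \cite{DJW97}, although many Streett games are won positionally. One would hope that, for some objectives at least, an efficient algorithm could notice such games and return a smaller controller.

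Our main result (\Cref{thm:dichotomy}) is that this never happens. \emph{For every $\omega$-regular objective $L$, winning strategies with $\mem(L)$ states can be synthesised in polynomial time, and saving even one state is NP-hard, even in games that are promised to have a positional winning strategy.} So, unless P${}={}$NP, synthesis under a memory bound is tractable exactly when the bound excludes no winnable game. In particular, the positional objectives are the only ones with tractable positional synthesis. The result concerns games in which both players take part in each step, as in ${\sf ATL}^*$, and memory that reads states or labels. For memory that reads labels, which is the notion used in \cite{NP26}, it also holds on turn-based games.

The lower bound uses no structural information about $L$. We start from any game that needs more than $k$ states and let the players move a token on a hypergraph alongside it. If the hypergraph has a colouring in which each hyperedge sees every colour, then Player 1 can use the position of the token as her memory. If every colouring with boundedly many colours has a monochromatic hyperedge, then Player 2 can confine the token to nodes that her strategy treats alike. Telling these cases apart is NP-hard. The upper bound also needs an argument, because knowing that a small strategy exists does not tell us how to find it. We use Ramsey's theorem to show that one finite table converts progress measures into strategies of size $\mem(L)$ in all games.

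\subparagraph*{Related Work.}
Worst-case memory is known for Muller objectives \cite{DJW97}. Casares and Ohlmann characterise the positional $\omega$-regular objectives \cite{CO26} and, for games with unlabelled edges, the memory of all $\omega$-regular objectives \cite{CO25}. Conditions on words for positionality are given in \cite{NP26} and by Colcombet and Idir \cite{CI26}. Memory that reads only labels was introduced by Kopczy\'nski \cite{Kop08}. The structures that suffice for regular safety and reachability objectives are described in \cite{BFRV23}, and our first two obstructions are versions of the conditions found there. Lifts from one-player to two-player games are studied in \cite{Van23,CO26,CO25,BL26}.

The hardness of finding small strategies has been studied one objective, or one class, at a time. Examples are positional strategies for Boolean combinations of temporal goals \cite{Sch04} and for multi-dimensional energy objectives \cite{CDHR10}, and the inapproximability results of Ehlers \cite{Ehl11}. The closest classification we know is the trichotomy for simple paths with labels in a regular language \cite{BBG13}, which has one player and finite words. We know of no earlier classification for games. The hardness of the colouring problem we use is due to Guruswami and Lee \cite{GL18}, following \cite{DRS05}. Our use of Ramsey's theorem follows the method of canonical functions in constraint satisfaction \cite{BP11}.

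Bulling and Jamroga \cite{BJ14} show that positional and perfect-recall semantics give different validities for ${\sf ATL}^+$ and ${\sf ATL}^*$. To our knowledge, decidability of the positional validities has remained open. Undecidability is known for positional strategies with strategy contexts \cite{LM15} and for ${\sf CTL}^*$ with a quantifier over simple cycles \cite{FMMPS18}. Our proof also relies on detecting that a path has returned to a state.

\subparagraph*{Contributions \& Organisation.}
\Cref{sec:prelim} fixes the model and states the results we import. \Cref{sec:below,sec:at} prove the two halves of the dichotomy. \Cref{sec:label} treats memory that reads labels, and \Cref{sec:logic} turns to temporal logic. Longer proofs are in \Cref{app:proofs}. Our contributions are as follows.
\begin{itemize}
\item For every objective $L$ and every $k<\mem(L)$, it is NP-hard to separate one memory state from more than $k$ (\Cref{thm:hard}).
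\item For $\omega$-regular $L$, strategies with $\mem(L)$ states are computable in polynomial time (\Cref{thm:easy}). This gives a P/NP-complete dichotomy (\Cref{thm:dichotomy}).
\item Three obstructions decide whether a label memory structure suffices for an $\omega$-regular objective (\Cref{thm:obstructions}). They give a one-to-two-player lift and a PSPACE test for {\sf LTL}.
\item The dichotomy carries over to model checking (\Cref{thm:mc}). Under positional semantics, ${\sf ATL}^+$ and ${\sf ATL}^*$ are neither decidable nor recursively axiomatisable (\Cref{thm:sat}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Objectives.}
We write $[n]=\{1,\dots,n\}$. An \emph{objective} is a set $L\subseteq\Sigma^\omega$, where $\Sigma$ is a finite alphabet. It is \emph{stutter-invariant} if membership is unchanged when each letter of a word is replaced by a positive finite number of copies. It is \emph{paddable} if $ax\in L\Leftrightarrow aax\in L$ for all $a\in\Sigma$ and $x\in\Sigma^\omega$. Stutter-invariant objectives, such as those defined in {\sf LTL} without $X$, are paddable. So are prefix-independent objectives.

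\subparagraph{Games.}
A \emph{game} $G$ has a finite set $V$ of states, a nonempty set $I\subseteq V$ of initial states, and a labelling $\pi:V\to\Sigma$. Each state $v$ has a finite nonempty set $\Act(v)$ of actions, and each $\alpha\in\Act(v)$ has a nonempty set $\delta(v,\alpha)\subseteq V\setminus I$ of successors. At $v$, Player 1 picks $\alpha$ and Player 2 picks the next state in $\delta(v,\alpha)$. Games are given by explicit lists.

Initial states are never re-entered. Any game can be put in this form by duplicating its initial states, which changes the memory needed by at most one. A game is \emph{one-player} if all sets $\delta(v,\alpha)$ are singletons. It is \emph{turn-based} if, at each state, either all these sets are singletons or there is only one action. The turn-based games are the state-labelled arenas of \cite{NP26}.

\subparagraph{Strategies \& Memory.}
A \emph{$k$-state strategy} $\tau=(M,m_0,\sigma,\mu)$ has a set $M$ of at most $k$ memory states, an initial memory state $m_0$, a choice $\sigma(v,m)\in\Act(v)$, and an update $\mu:M\times V\times V\to M$. A play $v_0v_1\cdots$ is \emph{consistent} with $\tau$ if $v_0\in I$ and
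\[
v_{i+1}\in\delta(v_i,\sigma(v_i,m_i)),\qquad\text{where } m_{i+1}=\mu(m_i,v_i,v_{i+1}).
\]
Let $\out(\tau)$ be the set of traces $\pi(v_0)\pi(v_1)\cdots$ of consistent plays. The strategy \emph{wins} if $\out(\tau)\subseteq L$. A \emph{positional} strategy is a $1$-state strategy.

We distinguish three \emph{modes}. In \emph{transition mode}, $\mu$ is arbitrary. In \emph{state mode}, $\mu(m,v,v')$ depends only on $m$ and $v$, so the strategy is the usual Mealy machine over states. In \emph{label mode} it depends only on $m$ and $\pi(v)$.

For a given mode, $\mem(L)$ is the least $k$ such that every game won by some finite-memory strategy is won by a $k$-state strategy in that mode. It is $\infty$ if there is no such $k$. For $\omega$-regular $L$, a game won by any strategy is won using a deterministic parity automaton for $L$ as memory. So $\mem(L)$ is then finite in every mode.

\subparagraph{Imported Results.}
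A \emph{label cover} instance consists of a bipartite graph $(X,Y,F)$ and a map $p_{xy}:A\to B$ for each edge $xy\in F$. A labelling of $X$ by $A$ and of $Y$ by $B$ \emph{satisfies} $xy$ if $p_{xy}$ sends the label of $x$ to that of $y$.

\begin{proposition}[\cite{ALMSS98,Raz98,Fei98}]\label{prop:lc}
For every $\eta>0$ there are finite sets $A,B$ and an integer $d$ with the following property. Among instances over $A,B$ with all degrees between $1$ and $d$, it is NP-hard to distinguish those where some labelling satisfies all edges from those where every labelling satisfies less than an $\eta$ fraction.
\end{proposition}

Our parity conditions have priorities $0,\dots,d$ and ask that the least recurring priority be even. For $s,s'\in\mathbb N^{d+1}$, write $s\rhd_j s'$ if $(s_0,\dots,s_j)\geq(s'_0,\dots,s'_j)$ lexicographically, and strictly so when $j$ is odd. The priorities $j_0j_1\cdots$ along any infinite chain $s^0\rhd_{j_0}s^1\rhd_{j_1}\cdots$ satisfy the parity condition.

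\begin{proposition}[\cite{Jur00}]\label{prop:pm}
For fixed $d$, one can compute in polynomial time the winning region $W$ of a parity game, a positional strategy that stays in $W$, and a map $\rho:W\to\mathbb N^{d+1}$ such that $\rho(p)\rhd_j\rho(p')$ whenever $p\in W$ has priority $j$ and the strategy allows a step from $p$ to $p'$.
\end{proposition}

\begin{proposition}[\cite{NP26,CO26}]\label{prop:edge}
Let $K\subseteq\Gamma^\omega$ be $\omega$-regular, with residuals $\{x\mid ux\in K\}$ totally ordered by inclusion. Suppose that, for all $u\in\Gamma^*$, $v,w\in\Gamma^+$ and $x\in\Gamma^\omega$:
\begin{itemize}
\item if $uvx\in K$, then $uv^\omega\in K$ or $ux\in K$;
\item if $u(vw)^\omega\in K$, then $uv^\omega\in K$ or $uw^\omega\in K$.
\end{itemize}
Then $K$ is positional over finite turn-based arenas with labels on edges. This remains true if some edges, forming no cycle, are unlabelled.
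\end{proposition}

Here \cite[Section 3.2]{NP26} gives positionality over one-player arenas; its second condition follows from ours by rotating the period. The lift of \cite{CO26} then gives two players and unlabelled edges.

\section{Below the Memory Bound}\label{sec:below}

\subsection{A Colouring Problem}

A hypergraph $H=(N,E)$ has a finite set $N$ of nodes and a family $E$ of nonempty subsets of $N$. It is \emph{$D$-bounded} if each hyperedge has at most $D$ nodes and each node lies in at least one and at most $D$ hyperedges. It is \emph{$r$-rainbow} if there is a colouring $N\to[r]$ under which every hyperedge contains all $r$ colours. It is \emph{$c$-uncolourable} if every colouring $N\to[c]$ has a monochromatic hyperedge.

Without the bound on degrees, the next lemma follows from \cite{GL18}. We need that bound, so we give a direct reduction from label cover in the appendix.

\begin{lemma}\label{lem:colour}
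For all $r,c\geq2$ there is $D$ such that, among $D$-bounded hypergraphs, it is NP-hard to distinguish $r$-rainbow ones from $c$-uncolourable ones.
\end{lemma}

\subsection{Hiding Memory in a Hypergraph}

Given a game $G$ and a $D$-bounded hypergraph $H=(N,E)$, we define a game $G\otimes H$.
\begin{itemize}
\item Its initial states are the pairs in $I\times E$, and its other states are the pairs in $(V\setminus I)\times N$. The label of $(v,z)$ is $\pi(v)$.
\item For a node $z$, let $E(z)$ be the set of hyperedges containing $z$. For a hyperedge $z$, let $E(z)=\{z\}$. An action at $(v,z)$ is a pair $(\alpha,g)$, where $\alpha\in\Act(v)$ and $g$ selects a node $g(v',e)\in e$ for each $v'\in\delta(v,\alpha)$ and $e\in E(z)$.
\item The successors of this action are all the pairs $(v',g(v',e))$.
\end{itemize}
In effect, Player 2 names a hyperedge and Player 1 moves the token to one of its nodes. She announces her answers in advance, so that this takes no extra step. There are at most $D^{D|V|}$ choices of $g$. Hence, for fixed $G$ and $D$, the game can be built from $H$ in polynomial time.

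\begin{lemma}\label{lem:product}
Let $\tau$ be a strategy in $G$ with memory set $[r]$, and let $k\geq1$. Put $c=\max\{2,(kb)^{k|V|}\}$, where $b=\max_v|\Act(v)|$.
\begin{enumerate}
\item If $H$ is $r$-rainbow, then $G\otimes H$ has a positional strategy $\tau'$ with $\out(\tau')\subseteq\out(\tau)$.
\item If $H$ is $c$-uncolourable, then for every $k$-state strategy $\tau'$ in $G\otimes H$ in state or label mode, $G$ has a $k$-state strategy $\tau''$ in the same mode with $\out(\tau'')\subseteq\out(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau=([r],m_0,\sigma,\mu)$ and let $\chi$ be a rainbow colouring. Put $\chi(e)=m_0$ for $e\in E$. At $(v,z)$, play $\alpha=\sigma(v,\chi(z))$, and let $g(v',e)$ be a node of $e$ with colour $\mu(\chi(z),v,v')$. If $(v_0,z_0)(v_1,z_1)\cdots$ is consistent with this strategy, then $v_0v_1\cdots$ is consistent with $\tau$, with memory sequence $\chi(z_0)\chi(z_1)\cdots$.

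(2) Colour each node $z$ by its \emph{behaviour}. This is the function that sends a state $v\in V\setminus I$ and a memory state $m$ to the pair $(\alpha,m')$, where $\tau'$ at $(v,z)$ with memory $m$ plays some $(\alpha,g)$ and updates its memory to $m'$. The behaviour ignores $g$, so there are at most $c$ behaviours. Hence all nodes of some hyperedge $e$ have the same behaviour.

Let $\tau''$ have the memory set and initial memory state of $\tau'$. At non-initial states it follows this common behaviour. At $v\in I$ it uses the $\alpha$ and the update of $\tau'$ at $(v,e)$. If $\tau'$ is in label mode, then $\tau''$ has the same update on labels.

Let $v_0v_1\cdots$ be consistent with $\tau''$, with memory sequence $m_0m_1\cdots$. Put $z_0=e$. Suppose we have reached $(v_i,z_i)$ with memory $m_i$, where $z_i=e$ or $z_i\in e$. There $\tau'$ plays some $(\alpha,g)$, where $\alpha$ is the action of $\tau''$, and updates to $m_{i+1}$. Since $e\in E(z_i)$, Player 2 may move to $(v_{i+1},z_{i+1})$ with $z_{i+1}=g(v_{i+1},e)\in e$. This builds a play consistent with $\tau'$ that has the same trace.
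\end{proof}

\begin{theorem}\label{thm:hard}
Let $L$ be any objective, and let $1\leq k<\mem(L)$ in state or label mode. It is NP-hard to distinguish games won by a positional strategy from games won by no $k$-state strategy in that mode.
\end{theorem}

\begin{proof}
Fix a game $G$ that is won by a strategy $\tau$ with $r\geq 2$ states, but by no $k$-state strategy in the mode. Take $c$ from \Cref{lem:product} and then $D$ from \Cref{lem:colour}. The map $H\mapsto G\otimes H$ is the required reduction.
\end{proof}

When the objective tolerates extra steps, a variant of the construction covers the remaining mode and turn-based games.

\begin{proposition}\label{prop:stutter}
If $L$ is stutter-invariant, then \Cref{thm:hard} holds in all three modes, even for turn-based games.
\end{proposition}

\begin{example}
Fix $d\geq2$. By \cite{DJW97}, the Streett objective with $d$ pairs needs $d!$ states. So it is NP-hard to find a winning Mealy machine with fewer than $d!$ states in a turn-based Streett game that is won positionally.
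\end{example}

\begin{example}
Let $\Sigma=\{-1,0,1\}^2$, and let $L$ ask that the partial sums be bounded below in both coordinates. Consider a state labelled $(0,0)$ with two loops, one through $n$ states labelled $(1,-1)$ and one through a single state labelled $(-1,1)$. A winning period uses the short loop $n$ times for each use of the long loop, which takes at least $n+1$ memory states. Hence $\mem(L)=\infty$, and it is NP-hard to approximate the least memory of a winning strategy within any constant factor.
\end{example}

\section{At the Memory Bound}\label{sec:at}

A positional strategy for a positional objective can be found by deleting moves for as long as the game stays won. This method does not directly extend to larger memory. After some choices and updates of a $k$-state strategy have been fixed, the remaining game may be winnable only with further memory.

We proceed differently. A progress measure attaches a bounded number of integers to each state. We gather all possible such annotations into one game, which Player 1 wins, and therefore wins with $\mem(L)$ states. By Ramsey's theorem we may assume that her strategy looks only at the relative order of the integers. It is then a finite table, which can be built into the algorithm.

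\begin{theorem}\label{thm:easy}
Fix an $\omega$-regular objective $L$ and any of the three modes. There is a polynomial-time algorithm that decides whether Player 1 wins a given game and, if so, returns a winning $\mem(L)$-state strategy in that mode.
\end{theorem}

We can now state our main result.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $L$ be $\omega$-regular, and work in state or label mode. Deciding whether a game has a winning $k$-state strategy is in P if $k\geq\mem(L)$, and is NP-complete if $1\leq k<\mem(L)$.

Moreover, if P${}\neq{}$NP, then $\mem(L)$ is the least $k$ for which a polynomial-time algorithm returns a winning $k$-state strategy for every game that is won positionally. For stutter-invariant $L$, both claims also hold in transition mode.
\end{theorem}

\begin{proof}
A $k$-state strategy has polynomial size. It can be verified in polynomial time in the product with a deterministic parity automaton for $L$, so the problem is in NP. The first claim now follows from \Cref{thm:hard,thm:easy}. An algorithm as in the second claim with $k<\mem(L)$, followed by verification of its output, would separate the two cases of \Cref{thm:hard}. For transition mode, use \Cref{prop:stutter}.
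\end{proof}

\section{Memory that Reads Labels}\label{sec:label}

Throughout this section $L$ is $\omega$-regular and we work in label mode. We locate the threshold $\mem(L)$ by conditions on words.

\subsection{Language-Theoretic Characterisation}

A \emph{memory structure} $\mathcal M$ is a deterministic finite automaton over $\Sigma$ with no acceptance condition. It \emph{suffices} for a class of games if every won game in the class is won by a strategy with memory $\mathcal M$. There are finitely many structures of each size, and counterexamples to them can be combined by disjoint union. So $\mem(L)$ is the least size of a structure that suffices for all games, as observed in \cite{Kop08}.

\begin{definition}
Let $m$ be a state of $\mathcal M$ and let $a\in\Sigma$. Let $u,u'\in\Sigma^+$ lead from the initial state to $m$, let $v,w\in a\Sigma^*$ lead from $m$ to $m$, and let $x,y\in a\Sigma^\omega$. An \emph{obstruction} for $\mathcal M$ is an instance of one of the following:
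\begin{enumerate}
\item[(O1)] $ux,u'y\in L$ and $uy,u'x\notin L$;
\item[(O2)] $uvx\in L$ and $ux,uv^\omega\notin L$;
\item[(O3)] $u(vw)^\omega\in L$ and $uv^\omega,uw^\omega\notin L$.
\end{enumerate}
\end{definition}

For the one-state structure, these are essentially the failures of the conditions for state-labelled positionality in \cite{NP26}. They turn out to be the only obstacles for any structure. We take a smallest graph representing a winning strategy, and show that two of its nodes with the same game state and memory state could be merged.

\begin{theorem}\label{thm:obstructions}
For a memory structure $\mathcal M$, the following are equivalent:
\begin{enumerate}
\item $\mathcal M$ suffices for all games;
\item $\mathcal M$ suffices for one-player games;
\item $\mathcal M$ has no obstruction.
\end{enumerate}
\end{theorem}

The obstructions can be searched for on the tableau of an {\sf LTL} formula. This avoids the doubly exponential deterministic automaton required by the procedure of \cite{CO25}.

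\begin{corollary}\label{cor:pspace}
Given $\Sigma$, an {\sf LTL} formula over $\Sigma$ defining $L$, and $k$ in unary, one can decide in PSPACE whether $\mem(L)\leq k$.
\end{corollary}

\subsection{Turn-Based Games}

One-player games are turn-based. So, by \Cref{thm:obstructions}, $\mem(L)$ is unchanged if we consider only turn-based games. Each obstruction also gives a turn-based gadget for Boolean satisfiability. The dichotomy therefore holds on these games with no assumption of stutter-invariance.

\begin{proposition}\label{prop:turn}
For $\omega$-regular $L$ in label mode, \Cref{thm:hard,thm:dichotomy} hold for turn-based games.
\end{proposition}

For paddable objectives, our convention on initial states does not affect positionality.

\begin{corollary}
A paddable $\omega$-regular objective has $\mem(L)=1$ iff it is state-labelled positional in the sense of \cite{NP26}.
\end{corollary}

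\begin{proof}
If $L$ is state-labelled positional, the one-state structure suffices for one-player games, and hence for all games. Conversely, take an arena and a set of winning states. In front of each of these, place a new initial state with the same label. The resulting game is won, and a positional strategy for it wins from all the given states.
\end{proof}

\section{Applications to Temporal Logic}\label{sec:logic}

Fix a finite nonempty set $\Ag$ of agents. As in \cite{NP26}, for a set $\mathcal A$ of {\sf LTL} modalities, ${\sf ATL}+\mathcal A$ extends {\sf ATL} with the formulae $\langle C\rangle\alpha(\psi_1,\dots,\psi_n)$, where $\alpha\in\mathcal A$ and the $\psi_i$ are state formulae. The logic ${\sf ATL}^+$ allows Boolean combinations of $X$, $U$ and $R$ as modalities. Models are concurrent game structures, in which the actions of all agents together determine the next state \cite{AHK02}.

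In the \emph{$k$-state semantics}, $\langle C\rangle$ ranges over joint $k$-state strategies of $C$ in state mode. For $k=1$ this is the positional semantics. A fragment on which the positional and perfect-recall semantics agree is called a positional fragment in \cite{NP26}.

\subsection{Model Checking}

For paddable modalities, bounding memory keeps model checking tractable only when it leaves the meaning of every formula unchanged.

\begin{theorem}\label{thm:mc}
Let $\mathcal A$ be a finite set of modalities defining paddable objectives, let $|\Ag|\geq2$, and let $k\geq1$. If the $k$-state and perfect-recall semantics of ${\sf ATL}+\mathcal A$ agree on finite structures, then model checking under the $k$-state semantics is in P. Otherwise it is NP-hard, already for one fixed formula $\langle 1\rangle\alpha(p_1,\dots,p_n)$.
\end{theorem}

\subsection{Satisfiability}

Leaving the positional fragments can also cost decidability. A positional strategy cannot go round a cycle and later leave it. By denying that the agents can follow three prescribed steps and then take an exit, we force those three steps to close into a triangle. Such triangles are enough to build a grid.

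\begin{theorem}\label{thm:sat}
Under positional semantics, for every nonempty $\Ag$, satisfiability of ${\sf ATL}^+$ is $\Sigma^1_1$-hard, and its satisfiability over finite structures is undecidable. The same holds for ${\sf ATL}^*$. Neither logic has a recursively enumerable set of validities, over all structures or over finite ones.
\end{theorem}

\section{Conclusion}

The memory of an $\omega$-regular objective is defined as a worst case over games. We have shown that, unless P${}={}$NP, it is also the best that efficient synthesis can guarantee, even on games that need no memory at all. In this sense the restriction to positional properties made in \cite{NP26} is necessary for tractable positional synthesis.

Some cases remain open. For objectives that are not stutter-invariant, our lower bound covers neither transition mode nor state mode on turn-based games. The proof of \Cref{thm:easy} shows that a suitable table exists, but does not compute it from $L$. Finally, \Cref{thm:sat} uses the coalition of all agents, and we do not know whether satisfiability becomes decidable when some agent belongs to no coalition.

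\begin{thebibliography}{99}
\bibitem{AHK02} R. Alur, T. A. Henzinger, O. Kupferman. Alternating-time temporal logic. \emph{J. ACM} 49(5), 2002.
\bibitem{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.
\bibitem{BBG13} G. Bagan, A. Bonifati, B. Groz. A trichotomy for regular simple path queries on graphs. \emph{PODS}, 2013.
\bibitem{BL26} R. Berthon, S. Le Roux. Positional determinacy with colored vertices: a 1-to-2-player lift. arXiv:2607.07415, 2026.
\bibitem{BP11} M. Bodirsky, M. Pinsker. Reducts of Ramsey structures. In \emph{Model Theoretic Methods in Finite Combinatorics}, AMS, 2011.
\bibitem{BFRV23} P. Bouyer, N. Fijalkow, M. Randour, P. Vandenhove. How to play optimally for regular objectives? \emph{ICALP}, 2023.
\bibitem{BJ14} N. Bulling, W. Jamroga. Comparing variants of strategic ability. \emph{Auton. Agents Multi-Agent Syst.} 28, 2014.
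\bibitem{CO25} A. Casares, P. Ohlmann. The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives. \emph{ICALP}, 2025.
\bibitem{CO26} A. Casares, P. Ohlmann. Positional $\omega$-regular languages. \emph{TheoretiCS}, 2026. arXiv:2401.15384.
\bibitem{CDHR10} K. Chatterjee, L. Doyen, T. A. Henzinger, J.-F. Raskin. Generalized mean-payoff and energy games. \emph{FSTTCS}, 2010.
\bibitem{CI26} T. Colcombet, O. Idir. An algebraic characterisation of Eve-positional languages. Preprint, 2026.
\bibitem{DRS05} I. Dinur, O. Regev, C. Smyth. The hardness of 3-uniform hypergraph coloring. \emph{Combinatorica} 25, 2005.
\bibitem{DJW97} S. Dziembowski, M. Jurdzi\'nski, I. Walukiewicz. How much memory is needed to win infinite games? \emph{LICS}, 1997.
\bibitem{Ehl11} R. Ehlers. Small witnesses, accepting lassos and winning strategies in $\omega$-automata and games. Preprint, 2011.
\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.
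\bibitem{FS13} B. Finkbeiner, S. Schewe. Bounded synthesis. \emph{Int. J. Softw. Tools Technol. Transf.} 15, 2013.
\bibitem{FMMPS18} G. Fontaine, F. Mogavero, A. Murano, G. Perelli, L. Sorrentino. Cycle detection in computation tree logic. \emph{Inf. Comput.} 262, 2018.
\bibitem{Gol78} E. M. Gold. Complexity of automaton identification from given data. \emph{Inf. Control} 37, 1978.
\bibitem{GK72} Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13, 1972.
\bibitem{GL18} V. Guruswami, E. Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica} 38, 2018.
\bibitem{Har85} D. Harel. Recurring dominoes: making the highly undecidable highly understandable. \emph{Ann. Discrete Math.} 24, 1985.
\bibitem{Jur00} M. Jurdzi\'nski. Small progress measures for solving parity games. \emph{STACS}, 2000.
\bibitem{Kop08} E. Kopczy\'nski. \emph{Half-positional determinacy of infinite games}. PhD thesis, University of Warsaw, 2008.
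\bibitem{LM15} F. Laroussinie, N. Markey. Augmenting ATL with strategy contexts. \emph{Inf. Comput.} 245, 2015.
\bibitem{NP26} J. Newman, B. Plummer. Positional properties in temporal logic. \emph{CONCUR}, 2026. arXiv:2604.25628.
\bibitem{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27(3), 1998.
\bibitem{Sch04} P.-Y. Schobbens. Alternating-time logic with imperfect recall. \emph{ENTCS} 85(2), 2004.
\bibitem{Van23} P. Vandenhove. \emph{Strategy complexity of zero-sum games on graphs}. PhD thesis, 2023.
\bibitem{VW94} M. Y. Vardi, P. Wolper. Reasoning about infinite computations. \emph{Inf. Comput.} 115, 1994.
\bibitem{Ves13} S. Vester. Alternating-time temporal logic with finite-memory strategies. \emph{GandALF}, 2013.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of \Cref{lem:colour}]
Apply \Cref{prop:lc} with $\eta=1/(rc^2)$. Given an instance, let $N=X\times[r]^A$, and for $y\in Y$ let $N_y=\{(x,f)\in N\mid xy\in F\}$. A \emph{local solution} at $y$ consists of a label $b\in B$ and a label $a_x\in A$ for each neighbour $x$ of $y$, such that $p_{xy}(a_x)=b$. We make a nonempty set $T\subseteq N_y$ a hyperedge if every local solution at $y$ satisfies
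\[
\{f(a_x)\mid (x,f)\in T\}=[r].
\]
The constant functions show that $N_y$ is itself a hyperedge, so each node lies in one. Put $n=d\,r^{|A|}$. Since $|N_y|\leq n$, the hypergraph is $d2^n$-bounded and can be built in polynomial time.

If a labelling satisfies all edges, colour $(x,f)$ by the value of $f$ at the label of $x$. The labelling restricts to a local solution at each $y$, so this colouring is rainbow.

Conversely, suppose $\chi:N\to[c]$ has no monochromatic hyperedge. For $x\in X$, choose a colour $\gamma_x$ such that $S_x=\{f\mid\chi(x,f)=\gamma_x\}$ has density at least $1/c$ in $[r]^A$. Let
\[
A_x=\{a\in A\mid \{f(a)\mid f\in S_x\}\neq[r]\}.
\]
Then $1/c\leq(1-1/r)^{|A_x|}$, so $|A_x|\leq r\ln c\leq rc$.

Let $y\in Y$, and let $\gamma$ be a colour occurring in $N_y$. The nodes of $N_y$ with this colour do not form a hyperedge. Fix a local solution under which they miss a value, and let $b_{y,\gamma}$ be its label for $y$. Let $B_y$ be the set of these labels, so $|B_y|\leq c$.

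For an edge $xy$, consider the local solution fixed for $y$ and $\gamma_x$. The nodes $\{x\}\times S_x$ miss a value under it. So its label $a_x$ belongs to $A_x$, and $p_{xy}(a_x)\in B_y$. Choose labels independently and uniformly from the sets $A_x$ and $B_y$. Each edge is satisfied with probability at least $\eta$, so some labelling satisfies an $\eta$ fraction of the edges. Hence negative instances give $c$-uncolourable hypergraphs.
\end{proof}

\begin{proof}[Proof of \Cref{prop:stutter}]
\emph{Transition mode.} Let $G$ be won by $\tau=([r],m_0,\sigma,\mu)$, with $r\geq2$, but by no $k$-state strategy. Given $H=(N,E)$, we build a game with two kinds of states. Its \emph{hubs} are the initial states $v\in I$ and the pairs $(v,z)\in(V\setminus I)\times N$. Its \emph{relays} are $[v,s]$ and $[v,s,e]$, for $v\notin I$, $s\in[r]$ and $e\in E$. Each of these states has label $\pi(v)$. The moves are as follows.
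\begin{itemize}
\item At a hub over $v$, Player 1 picks $\alpha\in\Act(v)$ and $g:\delta(v,\alpha)\to[r]$. Player 2 moves to some $[v',g(v')]$.
\item At $[v,s]$, Player 2 picks $e\in E$ and moves to $[v,s,e]$.
\item At $[v,s,e]$, Player 1 picks $z\in e$ and moves to $(v,z)$.
\end{itemize}
Traces are those of $G$ with every letter but the first tripled.

Suppose $\chi$ is a rainbow colouring. At a hub, let $m=\chi(z)$, or $m=m_0$ if the hub is initial. Play $\alpha=\sigma(v,m)$ and $g(v')=\mu(m,v,v')$. At $[v,s,e]$, pick a node of colour $s$. This positional strategy simulates $\tau$, so it wins.

Now take any $k$-state strategy. Colour $z$ by recording, for each $v\notin I$ and memory state $m$, the action $(\alpha,g)$ played at $(v,z)$ and the memory state after each transition to a relay $[v',g(v')]$. The number of colours is bounded by a constant $c$ depending only on $G$, $r$ and $k$.

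Suppose that $e$ is monochromatic, and let Player 2 always pick $e$. Every non-initial hub visited then has its node in $e$. The action $\alpha$ at a hub depends only on $v$ and the memory $m$. Given $v'$, the next relay and the memory on arrival depend only on $(m,v,v')$. Hence so does the memory at the next hub. These data define a $k$-state strategy in $G$ whose traces all occur, up to stuttering, as traces of the given strategy. So the given strategy does not win, and \Cref{lem:colour} applies.

\emph{Turn-based games.} Take a game produced by the reduction for any of the modes. For each state $v$ and action $\alpha$, insert a new state $(v,\alpha)$ with label $\pi(v)$. Player 1 moves from $v$ to $(v,\alpha)$, and Player 2 moves from there into $\delta(v,\alpha)$. Every letter is doubled, so a positional win is preserved. Conversely, a winning $k$-state strategy in the new game gives one in the old game by composing two consecutive updates. The inserted state is determined by $v$ and the memory, and it has the label of $v$. So the composition preserves the mode.
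\end{proof}

\begin{proof}[Proof of \Cref{thm:easy}]
Let $k=\mem(L)$. Fix a deterministic parity automaton $(Q,q_0,\Delta,\Omega)$ for $L$, with $\Omega:Q\to\{0,\dots,d\}$.

\emph{Profiles.} A \emph{profile} consists of a letter $a$, a partial map $\rho:Q\to\mathbb N^{d+1}$ with nonempty domain, and a flag saying whether the profile is initial. Initial profiles must have $q_0$ in their domain. For $q$ in the domain of $\rho$, a \emph{$q$-successor} of this profile is a non-initial profile $(a',\rho')$ such that $\rho'(\Delta(q,a))$ is defined and
\[
\rho(q)\rhd_{\Omega(q)}\rho'(\Delta(q,a)).
\]
A finite set $P$ of profiles is \emph{closed} if it contains an initial profile and each member has a $q$-successor in $P$ for each $q$ in its domain.

A closed set $P$ is a game $U(P)$. The actions at a profile are the elements $q$ of its domain, and $q$ leads to all the $q$-successors in $P$. Player 1 wins $U(P)$ by always playing the state that the automaton has reached on the preceding labels. This action is always available, and the resulting $\rhd$-chain shows that the run is accepting. So $U(P)$ is won by a $k$-state strategy in the mode.

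\emph{Reduction to profiles.} Given $G$, consider the parity game on $V\times Q$. The position $(v,q)$ has priority $\Omega(q)$, and an action $\alpha\in\Act(v)$ leads to $\delta(v,\alpha)\times\{\Delta(q,\pi(v))\}$. We make this game turn-based by inserting positions of the same priority, and apply \Cref{prop:pm}. This gives the winning positions, actions $\alpha(v,q)$, and a measure $\rho$. Player 1 wins $G$ iff $(v,q_0)$ is winning for all $v\in I$. Suppose that she does.

Give each $v$ that occurs in a winning position the profile $p(v)=(\pi(v),\rho(v,\cdot))$, which is initial iff $v\in I$. If $(v,q)$ is winning, then for every $v'\in\delta(v,\alpha(v,q))$ the profile $p(v')$ is a $q$-successor of $p(v)$. So these profiles form a closed set $P$. A winning strategy $([k],1,\sigma,\mu)$ in $U(P)$ yields a strategy in $G$ that plays $\alpha(v,\sigma(p(v),m))$ and updates by $\mu(m,p(v),p(v'))$. It never visits a state without a profile, and can be completed there within the mode. The map $p$ sends its plays to consistent plays of $U(P)$ with the same trace, so it wins. It remains to find $k$-state strategies in the games $U(P)$.

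\emph{One table suffices.} The \emph{order type} of a pair of profiles is obtained by replacing each integer in the pair by its rank among the integers in the pair. A pair contains at most $t=2|Q|(d+1)$ integers, so there are finitely many order types. A \emph{table} maps each order type and each $m\in[k]$ to an element of $Q\times[k]$. It proposes a strategy in $U(P)$ with initial memory state $1$. Here $\sigma(p,m)$ is the first entry for the type of $(p,p)$, and $\mu(m,p,p')$ is the second entry for the type of $(p,p')$. Call the table \emph{good} for $P$ if this is a legal winning strategy in the mode. Being closed and being good are both unaffected by an order-preserving renaming of the integers in $P$.

We claim that some table is good for every closed set. Suppose not. For each of the finitely many tables $T$, choose a closed set $P_T$ for which it is not good. Let $n\geq t$ bound the number of integers in each $P_T$. For $N\geq n$, let $P^N$ be the union of all closed sets with integers in $[N]$. This set is closed, so $U(P^N)$ has a winning strategy $\tau=([k],1,\sigma,\mu)$ in the mode.

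We colour each set $J\subseteq[N]$ with $1\leq|J|\leq t$. For every order type with $|J|$ ranks, take the pair $(p,p')$ of that type whose set of integers is $J$. If $p,p'\in P^N$, record $(\sigma(p,m),\mu(m,p,p'))$ for every $m$. Otherwise record a default value. The colour of $J$ is the list of these records. The number of colours does not depend on $N$. By Ramsey's theorem, applied once for each size, for large $N$ there is a set $K\subseteq[N]$ of size $n$ such that the colour of $J\subseteq K$ depends only on $|J|$. These $t$ colours together form a table $T$.

Rename the integers of $P_T$ into $K$, preserving their order. Then $P_T\subseteq P^N$, and the strategy proposed by $T$ in $U(P_T)$ is the restriction of $\tau$. This restriction is legal and in the mode. Each of its plays is a play of $U(P^N)$ consistent with $\tau$, so it wins. This contradicts the choice of $P_T$ and proves the claim.

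The table given by the claim depends only on the automaton and the mode. The algorithm computes the profiles and looks up their order types.
\end{proof}

\begin{proof}[Proof of \Cref{thm:obstructions}]
The implication from (1) to (2) is immediate.

Suppose there is an obstruction. The admissible words $x$, and likewise $y$, form a nonempty $\omega$-regular set, so we may take them to be ultimately periodic. Build a one-player game with a single branching state $h$, labelled $a$. It is reached by an initial path spelling $u$, and in case (O1) also by one spelling $u'$. Its two branches, read from $h$ inclusive, are lassos spelling $x$ and $y$ in case (O1), a loop spelling $v$ and a lasso spelling $x$ in case (O2), and loops spelling $v$ and $w$ in case (O3). Player 1 wins this game. But $\mathcal M$ is in state $m$ at every visit to $h$, so a strategy with memory $\mathcal M$ always takes the same branch and does not win. Thus (2) implies (3).

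Now assume (3), and let Player 1 win $G$. A \emph{solution} is a finite graph in which each node lies over a pair $(v,m)$ of a game state and a state of $\mathcal M$, and carries an action $\alpha\in\Act(v)$. We require the following.
\begin{itemize}
\item For each $v'\in\delta(v,\alpha)$ the node has exactly one successor over $(v',m')$, where $m'$ is the successor of $m$ on $\pi(v)$. It has no other successors.
\item For each $v\in I$ there is one designated \emph{root}, lying over $v$ and the initial state of $\mathcal M$.
\item Every infinite path from a root has its trace in $L$.
\end{itemize}
The product of a winning finite-memory strategy with $\mathcal M$ is a solution. Take a solution $S$ with fewest nodes. All its nodes are reachable from roots. If no two lie over the same pair, then $S$ describes a winning strategy with memory $\mathcal M$.

So suppose that $s\neq t$ both lie over $(v,m)$, and let $a=\pi(v)$. Neither is a root, since initial states are not re-entered. In the label of a finite path we omit the last node. Let $A_s$ and $A_t$ be the sets of labels of paths from roots to $s$ and to $t$. These words are nonempty and lead $\mathcal M$ to $m$. Let $U$ be the set of labels of paths from $s$ to $t$, and $U'$ that of paths from $t$ to $s$. These words begin with $a$ and lead from $m$ to $m$.

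For a nonempty word $u$ leading to $m$, put $R(u)=\{x\in a\Sigma^\omega\mid ux\in L\}$. There are finitely many such sets, and they form a chain because (O1) does not occur. Let $R$ be the least of the sets $R(u)$ with $u\in A_s\cup A_t$. By symmetry, assume that $R=R(u)$ with $u\in A_s$. Every infinite path from $s$ has its trace in $R$. For $z\in U$ we have $uz\in A_t$, so $R\subseteq R(uz)$. That is,
\begin{equation}\label{eq:inv}
zR\subseteq R\qquad\text{for all }z\in U.
\end{equation}

\emph{Step 1: some $z\in U^+$ has $z^\omega\notin R$.} Delete $t$ and redirect its incoming edges to $s$. By minimality, the new graph has a path from a root whose trace is not in $L$. This path must use a redirected edge. So its trace is $u_1x$, where $u_1\in A_t$ and $x$ is the trace of a path from $s$ in the new graph. As $R\subseteq R(u_1)$, we have $x\notin R$. If the path used only finitely many redirected edges, then $x\in U^*R\subseteq R$ by \eqref{eq:inv}. Hence $x=z_1z_2\cdots$ with all $z_i\in U$.

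Run a deterministic parity automaton for $L$ on $ux$. Choose two boundaries $i<j$ between factors at which the run is in the same state, and between which the least priority is the least recurring one. Then $z_1\cdots z_i(z_{i+1}\cdots z_j)^\omega\notin R$. By \eqref{eq:inv}, $z=z_{i+1}\cdots z_j$ is as required.

\emph{Step 2: some $z'\in U'^+$ has $z'^\omega\notin R$.} Write $z=z_1\cdots z_p$ with $z_i\in U$, and let $x\in R(uz_p)$. Then $z_px\in R$, so $zx\in R$ by \eqref{eq:inv}. Thus $uzx\in L$, while $uz^\omega\notin L$. Since (O2) does not occur, $ux\in L$. This shows that $R(uz_p)=R$, where $uz_p\in A_t$. So Step 1 also applies with $s$ and $t$ exchanged.

\emph{Step 3.} Write $z'=z'_1\cdots z'_q$ with $z'_j\in U'$. Let $\Gamma$ have one letter for each $z_i$ and one for each $z'_j$. Let $K\subseteq\Gamma^\omega$ consist of the sequences whose concatenation lies in $R$. This language is $\omega$-regular. The absence of (O1), (O2) and (O3) gives the three hypotheses of \Cref{prop:edge}, so $K$ is positional.

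Consider an arena with one vertex of Player 1 and unlabelled edges from it to two vertices of Player 2. From the first, Player 2 returns with any letter $z_i$. From the second, he returns with any letter $z'_j$. Player 1 wins by alternating, since every word in $(UU')^\omega$ is the trace of a path from $s$. Her two positional strategies lose to $z^\omega$ and $z'^\omega$ respectively. This contradiction proves (1).
\end{proof}

\begin{proof}[Proof of \Cref{cor:pspace}]
We can enumerate the structures of size at most $k$ in polynomial space. By Savitch's theorem, it suffices to find an obstruction for a given structure in nondeterministic polynomial space.

The \emph{type} of an infinite word is the set of subformulae it satisfies. The expansion laws compute the type $c\cdot T$ of $cx$ from the letter $c$ and the type $T$ of $x$. We extend this operation to finite words and to arbitrary sets of subformulae. By correctness of the standard tableau \cite{VW94}, $T$ is the type of $z^\omega$ iff $z\cdot T=T$ and each subformula $\psi U\chi$ is \emph{discharged}: for some suffix $z'$ of $z$, the set $z'\cdot T$ contains $\chi$ or omits $\psi U\chi$.

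For (O3), guess $m$, $a$ and the types of $v^\omega$, $w^\omega$, $(vw)^\omega$ and $(wv)^\omega$. Guess $v$ and $w$ letter by letter from right to left, without storing them. For each word, maintain two sets of subformulae, the subformulae discharged along each, and a state of $\mathcal M$. This verifies the four types and that both words loop on $m$. Then guess $u$ in the same way and check the three membership conditions.

Cases (O1) and (O2) are handled likewise. We guess the types of $x$, $y$ and $v^\omega$, and use {\sf LTL} satisfiability to check that the first two are realised by words beginning with $a$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:turn}]
Only the lower bound needs proof. Satisfiability is NP-complete for CNF formulae $\varphi$ in which each clause has only positive or only negative literals \cite{Gol78}. We may assume that both kinds occur and that no clause is empty.

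Let $k<\mem(L)$. Every structure $\mathcal M$ of size at most $k$ has an obstruction, in which we take $x$ and $y$ to be ultimately periodic. For each $\mathcal M$ we build a turn-based game that is won positionally if $\varphi$ is satisfiable, and is not won with memory $\mathcal M$ otherwise. The disjoint union of these games gives the reduction.

Each game has \emph{hubs} labelled $a$, which are always reached with $\mathcal M$ in state $m$. So a strategy with memory $\mathcal M$ makes one fixed choice at each hub. Branches are read from the hub inclusive.

\emph{Case (O1).} Each variable has a hub with a branch $x$, meaning true, and a branch $y$, meaning false. Each positive clause has an initial path spelling $u$, and each negative clause has one spelling $u'$. At the last state of this path, Player 1 selects the hub of a variable in the clause. She wins exactly when each clause selects a variable that satisfies it.

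\emph{Case (O2).} Each literal has a hub with two branches: an exit spelling $x$, and a path spelling $v$ to the hub of the opposite literal. Each clause has an initial path spelling $u$, after which Player 1 selects one of its literals. The trace is $ux$, $uv^\omega$ or $uvx$. It lies in $L$ exactly when the selected hub takes $v$ and the opposite hub exits. This holds for at most one literal of each variable, and can be arranged for either.

\emph{Case (O3).} We may assume that $\mathcal M$ has no obstruction (O2). Since $uv^\omega,uw^\omega\notin L$, for all $x\in a\Sigma^\omega$ we then have
\begin{equation}\label{eq:strip}
uvx\in L\text{ or }uwx\in L\quad\Longrightarrow\quad ux\in L.
\end{equation}
We first lengthen $v$ and $w$. If $u(wvw)^\omega\notin L$, then $(v,wvw)$ is again an instance of (O3). Otherwise $uw(vww)^\omega\in L$, and $(v,ww)$ is an instance by \eqref{eq:strip}. Likewise, if $u(vwv)^\omega\notin L$, then $(vwv,w)$ is an instance. Otherwise $uvw(vvw)^\omega\in L$, and $(vv,w)$ is one. So we may assume that $|v|,|w|\geq3$.

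Each variable has a hub with two moves. The move \emph{true} leads to a shared state labelled by the second letter of $v$. There Player 2 picks a negative clause. A path private to that clause spells the rest of $v$, and at its last state Player 1 selects the hub of a variable in the clause. The move \emph{false} is symmetric, with $w$ and positive clauses. Each positive clause also has an initial path spelling $u$, followed by such a selection.

A satisfying assignment gives a positional strategy whose only trace is $u(vw)^\omega$. If $\varphi$ is unsatisfiable, then the choices at the hubs falsify some clause, and Player 2 picks this clause whenever he can. If it is positive, starting on its initial path gives $uw^\omega$. If it is negative, the trace is $uw^\omega$ or $uw^jv^\omega$ for some $j\geq0$. By \eqref{eq:strip}, none of these lies in $L$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:mc}]
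Once the truth values of the $\psi_i$ are known, $\langle C\rangle\alpha(\psi_1,\dots,\psi_n)$ asks whether Player 1 wins with the objective $L_\alpha$ defined by $\alpha$. Her actions are the joint actions of $C$, and Player 2 picks among their outcomes. If the two semantics agree, the usual labelling algorithm solves polynomially many games with finitely many fixed $\omega$-regular objectives. This takes polynomial time.

Otherwise, take a shortest formula on which the semantics differ. The modalities of {\sf ATL} have positional witnesses, so this formula is $\langle C\rangle\alpha(\psi_1,\dots,\psi_n)$ with $\alpha\in\mathcal A$, and the semantics agree on the $\psi_i$. Hence, from some state $v$ of a finite structure, Player 1 wins $L_\alpha$ but not with $k$ states. Put a new initial state with the same label $a$ in front of $v$. As $L_\alpha$ is paddable, the resulting game $G$ is won. It is not won with $k$ states, since such a strategy could be started at $v$ with the memory it has after one step.

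Apply the reduction of \Cref{thm:hard} to $G$. All initial states of $G\otimes H$ have label $a$. Add a root labelled $a$, from which Player 2 chooses one of them. This preserves a positional win. It creates no $k$-state win, because in state mode the memory after the root does not depend on that choice. Finally, let agent 1 choose the action and agent 2 the index of a successor, and give the other agents a single action. The formula $\langle1\rangle\alpha(p_1,\dots,p_n)$ holds at the root for rainbow $H$ and fails for uncolourable $H$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:sat}]
A tiling system has a finite set $T$ of tiles and two relations $T_1,T_2\subseteq T^2$, which constrain horizontal and vertical neighbours. It is $\Sigma^1_1$-hard to decide whether $\mathbb N^2$ has a tiling in which a given tile $t_0$ occurs infinitely often in the first column \cite{Har85}. It is undecidable whether there is a tiling that is periodic in both directions \cite{GK72}.

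Put $d_1=(1,0)$, $d_2=(0,1)$ and $d_3=(-1,-1)$. Our propositions are the tiles, together with a \emph{colour} $c_\kappa$ and an \emph{exit} $e_\kappa$ for each $\kappa\in\mathbb Z_3^2$. Let $\Phi$ say that the current state satisfies $c_{(0,0)}$ and some tile, and, using $\langle\emptyset\rangle G$, that the following hold at all reachable states.
\begin{enumerate}
\item At most one of the colours and exits holds, and at most one tile holds.
\item $e_\kappa\to\langle\emptyset\rangle Xe_\kappa$, and $c_\kappa\to\langle\Ag\rangle Xe_\kappa\wedge\bigwedge_{i=1}^3\langle\Ag\rangle Xc_{\kappa+d_i}$.
\item $c_\kappa\wedge t\to\langle\emptyset\rangle X\bigl(c_{\kappa+d_i}\to\bigvee_{(t,t')\in T_i}t'\bigr)$, for $i=1,2$.
\item For all distinct $i,j\in[3]$,
\[
c_\kappa\to\neg\langle\Ag\rangle\bigl(G(c_\kappa\vee c_{\kappa+d_i}\vee c_{\kappa+d_i+d_j}\vee e_\kappa)\wedge Fc_{\kappa+d_i}\wedge Fe_\kappa\bigr).
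\]
\end{enumerate}
Let $\gamma=\bigvee_jc_{(0,j)}$ and $\Psi=\neg\langle\Ag\rangle\bigl(\gamma\,U\,\langle\Ag\rangle G(\gamma\wedge\neg t_0)\bigr)$. Both $\Phi$ and $\Psi$ are ${\sf ATL}^+$ formulae.

\emph{From tilings to models.} Take the states $\mathbb Z^2$, coloured by their residues modulo $3$, and one sink for each exit. Place the tiles on $\mathbb N^2$. From $z$, one agent moves to some $z+d_i$ or to the exit for the colour of $z$. The other agents have no choice. Conditions 1--3 hold.

No $-d_i$ is congruent to any $d_j$ modulo $3$. So the only moves among the three colours in condition 4 go round the triangle $z$, $z+d_i$, $z+d_i+d_j$, and only $z$ has a move to $e_\kappa$. A positional strategy that respects the first conjunct and sees $c_{\kappa+d_i}$ therefore circles forever. Hence condition 4 holds, and so does $\Phi$ at the origin. The only path from the origin inside $\gamma$ is the first column, so $\Psi$ holds if $t_0$ recurs there. For a tiling with periods $p$ and $q$, the same construction on $\mathbb Z_{3p}\times\mathbb Z_{3q}$ gives a finite model of $\Phi$.

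\emph{From models to tilings.} Let $s_0$ satisfy $\Phi$, and let $S$ be the set of reachable coloured states. For $s\in S$ of colour $c_\kappa$, choose a successor $f_i(s)$ of colour $c_{\kappa+d_i}$. Let $(i,j,l)$ be any ordering of $[3]$. The states $s$, $f_i(s)$ and $f_jf_i(s)$ have different colours, and $s'=f_lf_jf_i(s)$ has the colour of $s$. If $s'\neq s$, then a positional strategy can follow these four distinct states and exit from $s'$, contradicting condition 4.

Thus $f_lf_jf_i$ is the identity for every ordering. It follows that each $f_i$ is a permutation of $S$, and that $f_1f_2=f_3^{-1}=f_2f_1$. By condition 3, the tiles at the states $f_1^pf_2^q(s_0)$ form a tiling of $\mathbb N^2$. It is periodic if $S$ is finite. If $t_0$ occurs only finitely often in its first column, then the positional strategy $f_2$ refutes $\Psi$.

So $\Phi\wedge\Psi$ is satisfiable iff a recurring tiling exists, and $\Phi$ is finitely satisfiable iff a periodic tiling exists. By the first equivalence, the validities are $\Pi^1_1$-hard. Finite satisfiability is recursively enumerable and undecidable, so the finite validities are not recursively enumerable either.
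\end{proof}

\end{document}
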